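# A short proof of topological rigidity for locally non-discrete groups of analytic circle diffeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of the rigidity theorem of Eskif and Rebelo, under weaker hypotheses. Let $G$ be a non-abelian, locally $C^2$-non-discrete group of analytic circle diffeomorphisms. Every homeomorphism conjugating $G$ to a group of analytic diffeomorphisms is an analytic diffeomorphism away from the finite orbits of $G$. Nothing is assumed about the second group. We also show that the exception at finite orbits, which is missing from the original statement, is always necessary.

## 1. Introduction

Let $\mathcal D$ be the group of orientation-preserving real-analytic diffeomorphisms of $S^1=\mathbb R/\mathbb Z$. A subgroup $G\subset\mathcal D$ is *locally $C^2$-non-discrete* if there are a non-empty open interval $U$ and elements $\gamma_n\in G\setminus\{\mathrm{id}\}$ that converge to the identity on $U$ in the $C^2$ topology.

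### Previous results

Nakai [Nak] proved topological rigidity for non-solvable groups of real-analytic germs. Rebelo [R] proved it for non-solvable subgroups of $\mathcal D$ when the conjugacy matches generating sets that are both close to the identity.

The strongest general results I know of are due to Eskif and Rebelo [ER]. Their main result, Theorem A, states that a topological conjugacy between two finitely generated, non-abelian, locally $C^2$-non-discrete subgroups of $\mathcal D$ is an analytic diffeomorphism. They drop non-discreteness of the second group when that group is expanding at every point (Theorem 5.1) or is non-elementary Gromov hyperbolic (Theorem B). They leave open whether it can be dropped in general. I know of no other proof of Theorem A.

### What is new

**Theorem.** *Let $G\subset\mathcal D$ be non-abelian and locally $C^2$-non-discrete. Let $h$ be a homeomorphism of $S^1$ with $hGh^{-1}\subset\mathcal D$. Then the set $P$ of points with finite $G$-orbit is finite, and $h$ is analytic with non-vanishing derivative on $S^1\setminus P$. In particular, if $G$ has no finite orbit, then $h$ is an analytic diffeomorphism.*

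These hypotheses are weaker than those of both Theorems A and B of [ER]. Finite generation is not needed, and there is no condition on $hGh^{-1}$. It follows that, among non-abelian subgroups of $\mathcal D$, local $C^2$-non-discreteness is invariant under topological conjugacy. This answers the question left open in [ER].

The set $P$ does not appear in Theorem A, but it cannot be omitted. Section 5 shows that **whenever $P\neq\emptyset$, there is a conjugacy that fails to be a diffeomorphism at every point of $P$**. So Theorem A, read literally, is false for groups with a finite orbit. The Theorem above proves its conclusion for every group for which it is true, and gives the optimal conclusion for the others.

### Method

The proof in [ER] uses stationary measures [DKN] to find a fixed point that is hyperbolic for both actions. It uses Ghys's theorem on pseudo-solvable groups [G], after a case analysis of solvable subgroups, to keep iterated commutators non-trivial. It then proves that $h$ is Hölder, runs Sullivan's expansion procedure in both actions, constructs vector fields in the closures of the groups, and applies the Ghys–Tsuboi theorem [GT]. Theorem B also requires Poisson boundaries.

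None of these is used here. The main simplification is to work with two elements $a,b$ that contract one interval onto disjoint subintervals *in both actions*. Words in $a$ and $b$ then provide exponentially many disjoint intervals, each of which can be magnified with bounded distortion in both actions. We also iterate a single commutator, whose non-triviality has a short direct proof. At the end, $h$ turns out to be linear in Koenigs coordinates.

Three ideas are borrowed:

- rescaled iterated commutators ([G] and [ER, §4]);
- the pigeonhole principle applied to distortion ([ER, Lemma 5.4]);
- magnifying near-identity maps into translations ([R]).

## 2. Notation and classical facts

Composing with a reflection, we may assume that $h$ preserves orientation. Write $\tilde g=hgh^{-1}$ for $g\in G$. The stabilizer of $p$ is $G_p$, and the trivial group counts as cyclic.

Call a point *regular* if $h$ is analytic with non-zero derivative near it. The set of regular points is open. It is $G$-invariant because $h=\tilde ghg^{-1}$.

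Let $V(g,K)$ be the total variation of $\log g'$ on an interval $K$, and let $V(g)=V(g,S^1)$. The chain rule gives
$$V(fg,K)\le V(g,K)+V(f,g(K)),\qquad V(g^{-1})=V(g).$$

We use only the following textbook facts. See [Nav] for (F1)–(F3) and [M, §§8, 10] for (F4)–(F5).

**(F1)** If $f\in\mathcal D\setminus\{\mathrm{id}\}$ has a fixed point, then $\operatorname{Fix}(f)$ is finite. Every other $f$-orbit moves strictly monotonically from one end of a complementary interval to the other. In particular, $\operatorname{Fix}(f^j)=\operatorname{Fix}(f)$ for $j\ne0$, and $f$ fixes every finite $f$-invariant set pointwise.

**(F2)** The rotation number is invariant under conjugation in $\mathcal D$ and additive on commuting elements. It vanishes exactly on elements with a fixed point.

**(F3)** (Hölder.) A group acting freely on $S^1$ by orientation-preserving homeomorphisms is abelian.

**(F4)** (Koenigs.) An analytic germ $f$ fixing $0$, with $0<f'(0)\ne1$, is linear in some analytic coordinate.

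**(F5)** (Koenigs, Leau–Fatou.) Let $f(x)=x+cx^\nu+\cdots$ be an orientation-preserving analytic germ, where $c\neq0$ and $\nu=\nu(f)\ge1$. There is an analytic function $A_f$ on some interval $(0,\delta)$ such that $A_f\circ f=A_f+1$ and $x^\nu A_f'(x)$ has a finite non-zero limit as $x\to0^+$.

For $\nu=1$, the function $A_f$ is the logarithm of the Koenigs coordinate divided by $\log f'(0)$. For $\nu\ge2$, it is the real part of the Fatou coordinate. That coordinate is asymptotic to $z^{1-\nu}/((1-\nu)c)$ in a sector around the positive axis, and Cauchy's estimate gives the asymptotics of its derivative.

## 3. The main case

**Proposition 1.** *In the setting of the Theorem, suppose that all orbits are dense and all stabilizers are cyclic. Then there is a regular point.*

### Step 1. Two contractions common to both actions

We begin with a classical distortion argument in the style of Denjoy and Sacksteder.

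By (F3), some $f\in G\setminus\{\mathrm{id}\}$ has a fixed point. Let $(p,q)$ be a component of $S^1\setminus\operatorname{Fix}(f)$. Replacing $f$ by $f^{-1}$ if necessary, assume that $f(x)<x$ on it. Choose $g\in G$ and $r$ with $p<g(p)<r<q$, and put $K=[p,r]$.

For large $m$, the element $s=gf^m$ maps $K$ onto an interval so short that the intervals $f^js(K)$, $j\geq0$, are pairwise disjoint and contained in $K$. Hence
$$V(f^ns,K)\le V(s,K)+\sum_{0\le j<n}V(f,f^js(K))\le V(s)+V(f).$$
Since the length of $f^ns(K)$ tends to $0$, it follows that $(f^ns)'\to0$ uniformly on $K$. Disjointness is preserved by $h$, so the same argument gives $(\tilde f^n\tilde s)'\to0$ uniformly on $h(K)$.

For large $n$, the element $a=f^ns$ therefore has a fixed point $o\in K$ with $a'(o)<1$ and $\tilde a'(h(o))<1$. Since orbits are dense, we may conjugate $a$ in $G$ so that $o\in U$.

From now on we use Koenigs coordinates for $a$ at $o$ and for $\tilde a$ at $h(o)$:
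$$a(x)=\lambda x,\qquad \tilde a(y)=\mu y,\qquad h(0)=0.$$
Rescale the first coordinate so that $I=[-2,2]$ lies in the first chart and in $U$, and $h(I)$ lies in the second chart. Put $J=[-1,1]$.

Choose $g\in G$ with $0<g(0)<1$. For large $n$, put $b=ga^n$ and then replace $a$ by $a^n$, updating $\lambda$ and $\mu$. We obtain:

- $a(I)$ and $b(I)$ are disjoint subintervals of $J$;
- $a',b'\le\frac12$ on $I$, and $\tilde a',\tilde b'\le\frac12$ on $h(I)$.

A *word* will mean a composition of the letters $a$ and $b$, without inverses. The chain rule and a geometric series give a constant $L$ such that, for every word $w$,
$$\log w'\text{ is $L$-Lipschitz on }I,\qquad \log\tilde w'\text{ is $L$-Lipschitz on }h(I).\tag{1}$$

### Step 2. A commutator that is never trivial

**Claim.** *If $g\in G\setminus\{\mathrm{id}\}$ and $|g(0)|+|g'(0)-1|$ is small enough, then $g(0)\ne0$ and $g$ does not commute with $g^*=a^{-1}ga$.*

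The stabilizer of $0$ is cyclic and contains $a$, so the derivatives at $0$ of its non-trivial elements are bounded away from $1$. Thus $g(0)\neq0$. Since $0$ is the only fixed point of $a$ in $I$, the map $g$ does not preserve $\operatorname{Fix}(a)$. In particular, $c=g^{-1}g^*\ne\mathrm{id}$.

Suppose that $g$ and $g^*$ commute. By (F2), $c$ has rotation number $0$. So $F=\operatorname{Fix}(c)$ is finite and non-empty, and it is preserved by $g$ and $g^*$. For $N=|F|!$, the conjugate elements $g^N$ and $(g^*)^N$ fix $F$ pointwise. They are non-trivial, since otherwise $c^N=\mathrm{id}$, contrary to (F1).

Since stabilizers are cyclic, (F1) shows that two non-trivial elements with a common fixed point have the same fixed set. Hence $F=\operatorname{Fix}(g^N)$, and also
$$F=\operatorname{Fix}(a^{-1}g^Na)=a^{-1}(F).$$
By (F1), $a$ fixes $F$ pointwise, and so $\operatorname{Fix}(a)=F$. But $g$ preserves $F$ and does not preserve $\operatorname{Fix}(a)$. This contradiction proves the Claim.

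### Step 3. Fast convergence with controlled distortion

For $g$ with $g(J)\subset I$, let $\|g\|$ be the maximum over $J$ of $|g-\mathrm{id}|$, $|g'-1|$ and $|g''|$.

**Claim.** *For every $\theta\in(0,1)$ there are $g_k\in G\setminus\{\mathrm{id}\}$ with*
$$\|g_k\|\le\theta^k,\qquad V(\tilde g_k)=O(4^k).\tag{2}$$

Suppose that $u=\mathrm{id}+\xi$ and $v=\mathrm{id}+\eta$ satisfy $\|u\|,\|v\|\le\varepsilon$, with $\varepsilon$ small. On $[-\frac34,\frac34]$, the maps $uv$, $vu$ and $\Phi=(vu)^{-1}$ are $O(\varepsilon)$-close to the identity in $C^2$. By the mean value theorem, the difference
$$uv-vu=(\xi\circ v-\xi)-(\eta\circ u-\eta)$$
is $O(\varepsilon^2)$ in $C^1$ there. The commutator $c=[u,v]=(vu)^{-1}uv$ satisfies $c-\mathrm{id}=\Phi\circ uv-\Phi\circ vu$. So on $[-\frac12,\frac12]$ we have
$$|c-\mathrm{id}|+|c'-1|=O(\varepsilon^2),\qquad |c''|=O(\varepsilon).$$

Apply this to $g$ and $g^*$, noting that $\|g^*\|\le\|g\|/\lambda$. For $m\ge1$, put
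$$T(g)=a^{-m}[g,g^*]a^m.$$
On $J$ this is the map $x\mapsto\lambda^{-m}c(\lambda^mx)$, provided $\|g\|$ is small enough in terms of $m$. Therefore
$$\|T(g)\|\le C\big(\lambda^{-m}\|g\|^2+\lambda^m\|g\|\big),$$
where $C$ does not depend on $m$ or $g$.

Fix $m$ with $C\lambda^m\le\theta/2$. For all $g\neq\mathrm{id}$ with $\|g\|$ small enough, we get $\|T(g)\|\le\theta\|g\|$, and $T(g)\ne\mathrm{id}$ by Step 2. Local non-discreteness provides such an element $g_0$ with $\|g_0\|\le1$. Define $g_{k+1}=T(g_k)$. Then $g_k\neq\mathrm{id}$ and $\|g_k\|\le\theta^k$. Counting letters gives
$$V(\tilde g_{k+1})\le4V(\tilde g_k)+(2m+4)V(\tilde a),$$
which proves (2).

### Step 4. $C^1$ convergence in both actions

Let $\kappa>0$ be the minimum of $a'$ and $b'$ on $I$. Apply Step 3 with $\theta=\kappa^3/2$.

The variation of $\log\tilde g_k'$ on $h(J)$ is still $O(4^k)$ in the Koenigs coordinate, because the change of coordinate adds only a bounded term. The $8^k$ words $w$ of length $3k$ give pairwise disjoint intervals $\tilde w(h(I))=h(w(I))$ in $h(J)$. So one of these words, $w_k$, satisfies
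$$V\big(\tilde g_k,\tilde w_k(h(I))\big)=O(2^{-k})\tag{3}$$
in that coordinate.

Put $u_k=w_k^{-1}g_kw_k\neq\mathrm{id}$. We have $w_k'\ge\kappa^{3k}$ on $I$, while $g_k$ moves points of $J$ by at most $2^{-k}\kappa^{3k}$. Hence $|u_k(x)-x|\le2^{-k}$ on $J$. By continuity of $h$, also $\tilde u_k\to\mathrm{id}$ uniformly on $h(J)$.

Differentiating $\tilde w_k\tilde u_k=\tilde g_k\tilde w_k$ gives, on $h(J)$,
$$\log\tilde u_k'=(\log\tilde g_k')\circ\tilde w_k+\big(\log\tilde w_k'-(\log\tilde w_k')\circ\tilde u_k\big).$$
The oscillation of the first term tends to $0$ by (3). The second term tends uniformly to $0$ by (1). So the oscillation of $\log\tilde u_k'$ tends to $0$. Since $\tilde u_k\to\mathrm{id}$ uniformly, the mean value theorem forces $\tilde u_k'\to1$ uniformly. The same argument applies without tildes, using (2) in place of (3). Thus
$$u_k\to\mathrm{id}\ \text{ in }C^1(J),\qquad \tilde u_k\to\mathrm{id}\ \text{ in }C^1(h(J)).\tag{4}$$

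### Step 5. The conjugacy is linear

By (4) and Step 2, $u_k(0)$ tends to $0$ and is non-zero for large $k$. Choose integers $n_k\to\infty$ with $\lambda<\lambda^{-n_k}|u_k(0)|\le1$. After passing to a subsequence, $\lambda^{-n_k}u_k(0)\to t$ for some $t\ne0$.

Fix $j\ge1$, and put $\tau=\lambda^jt$ and $v_k=a^{-(n_k-j)}u_ka^{n_k-j}$. Then $v_k(0)\to\tau$, and $|\tau|\le\frac12$. Since $a$ and $\tilde a$ are linear, (4) gives
$$v_k'(x)=u_k'(\lambda^{n_k-j}x)\to1,\qquad \tilde v_k'(y)=\tilde u_k'(\mu^{n_k-j}y)\to1,$$
uniformly on $J$ and $h(J)$ respectively. Let $k\to\infty$ in the identity
$$h(v_k(x))-h(v_k(0))=\tilde v_k(h(x))-\tilde v_k(0).$$
We obtain
$$h(x+\tau)-h(\tau)=h(x)\qquad(x\in J).$$
So $h$ is linear on $J\cap\tau\mathbb Z$. Letting $j\to\infty$ and using continuity, we see that $h$ is linear on $J$. Its slope is non-zero because $h$ is injective. Both coordinates are analytic, so $0$ is regular. This proves Proposition 1. ∎

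## 4. Reduction to the main case

The first lemma is in the spirit of Nakai's theorem [Nak]. We give a direct proof that covers the solvable and non-solvable cases together.

**Lemma 2.** *If $G_p$ is not cyclic, then all points of some punctured neighbourhood of $p$ are regular.*

*Proof.* Take coordinates with $p=0$ and $h(p)=0$. By symmetry it suffices to treat $x>0$.

For $f\in G_p$ with $f(x)<x$ for small $x>0$, the functions $A_f$ and $A_{\tilde f}$ of (F5) are analytic coordinates that tend to $+\infty$ as $x\to0^+$. Put
$$H=A_{\tilde f}\circ h\circ A_f^{-1}.$$
Then $H(t+1)=H(t)+1$ for large $t$. Extend $H$ to $\mathbb R$ by this rule, and add a constant to $A_{\tilde f}$ so that $H(0)=0$. It suffices to show that $H$ is an analytic diffeomorphism for one choice of $f$.

*Case 1: there are non-trivial $f,g\in G_p$ with $\nu(f)<\nu(g)$.* Inverting $f$ if necessary, we may use it to define $H$. Put $B=A_g\circ A_f^{-1}$ and $\tilde B=A_{\tilde g}\circ A_{\tilde f}^{-1}$. The function $A_{\tilde g}\circ h-A_g$ is continuous and $g$-invariant, hence bounded near $0^+$. So $\tilde B\circ H=B+O(1)$ near $+\infty$. Subtracting the values at $n+t$ and at $n$, for large integers $n$, gives
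$$\int_0^{H(t)}\tilde B'(n+s)\,ds=\int_0^tB'(n+s)\,ds+O(1).\tag{5}$$

Write $x(t)=A_f^{-1}(t)$. By (F5), as $t\to+\infty$, the ratio $x'(t)/x(t)$ has a finite limit, and $B'(t)\sim C\,x(t)^{\nu(f)-\nu(g)}$ with $C\ne0$. Hence $|B'(n)|\to\infty$, and
$$B'(n+s)/B'(n)\to e^{\beta s}$$
locally uniformly in $s$, for some real $\beta$. In the same way, $\tilde B'(n+s)/\tilde B'(n)\to e^{\tilde\beta s}$ for some real $\tilde\beta$, whatever the values of $\nu(\tilde f)$ and $\nu(\tilde g)$.

Divide (5) by $B'(n)$. Taking $t=1$ shows that $\tilde B'(n)/B'(n)$ tends to some $\rho>0$. For general $t$ we then get
$$\rho\int_0^{H(t)}e^{\tilde\beta s}\,ds=\int_0^te^{\beta s}\,ds.$$
So $H$ is analytic and $H'>0$.

If $\nu$ takes two values on the non-trivial elements of $hG_ph^{-1}$, the same argument applies to $h^{-1}$. One case remains.

*Case 2: $\nu$ is constant on the non-trivial elements of each of the groups $G_p$ and $hG_ph^{-1}$.* Fix any $f$ as at the start of the proof. For $g\in G_p$, put
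$$\tau(g)=\lim_{x\to0^+}\big(A_f(g(x))-A_f(x)\big).$$
For $g\neq\mathrm{id}$, (F5) shows that this is a non-zero multiple of $\lim_{x\to0^+}\int_x^{g(x)}s^{-\nu}ds$, where $\nu=\nu(f)=\nu(g)$. This limit is finite and non-zero. So $\tau$ is an injective homomorphism $G_p\to\mathbb R$. Its image is not cyclic and is therefore dense.

Define $\tilde\tau(g)$ in the same way from $\tilde f$ and $\tilde g$. Evaluate $hg=\tilde gh$ at $A_f^{-1}(n+t)$, apply $A_{\tilde f}$, subtract $n$, and let $n\to\infty$. This gives
$$H(t+\tau(g))=H(t)+\tilde\tau(g).$$
Taking $t=0$ shows that $\tilde\tau(g)=H(\tau(g))$. By density and continuity, $H$ is additive, hence linear. ∎

**Lemma 3.** *Let $X$ be a non-empty closed $G$-invariant set whose points all have cyclic stabilizers. Then $U\subset X$.*

*Proof.* Otherwise $U$ meets a component $W$ of $S^1\setminus X$. For large $n$, the interval $\gamma_n(W)$ meets $W$, so $\gamma_n$ preserves $W$ and fixes its left endpoint $p\in X$. Thus $\gamma_n=s^{j_n}$ with $j_n\neq0$, where $s$ generates $G_p$. Take $x\in U$ not fixed by $s$. By (F1), $s^{j_n}(x)$ cannot converge to $x$, a contradiction. ∎

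**Proof of the Theorem.** *Suppose that $P=\emptyset$.* If the closed invariant set of non-regular points is non-empty, it contains a minimal non-empty closed invariant set $X$. This set is infinite, so by minimality it has no isolated point. By Lemma 2, all its points have cyclic stabilizers. By Lemma 3, it has non-empty interior.

The boundary of $X$ is then a proper closed invariant subset of $X$, hence empty. So $X=S^1$. Thus all orbits are dense, all stabilizers are cyclic, and no point is regular. This contradicts Proposition 1.

*Suppose that $P\ne\emptyset$.* By (F1), all points of $P$ have the same stabilizer $\Gamma$. It has finite index in $G$, so $P$ is exactly its set of common fixed points. Lemma 3, applied to a finite orbit, shows that $\Gamma$ is not cyclic. In particular $\Gamma$ is non-trivial, so $P$ is finite.

Let $x$ lie in a component $(p,q)$ of $S^1\setminus P$. The infimum of the orbit $\Gamma x$ in $[p,q)$ is fixed by $\Gamma$, so it equals $p$. By Lemma 2, this orbit contains a regular point. Hence $x$ is regular. ∎

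## 5. The exception at finite orbits is necessary

The following ramified lift is the construction used by Burslem and Wilkinson [BW] for solvable groups.

**Proposition 4.** *Let $G$ be as in the Theorem, with $P\neq\emptyset$. There is an analytic homeomorphism $\varphi$ of $S^1$ whose set of critical values is $P$, such that $\varphi^{-1}G\varphi$ is a locally $C^2$-non-discrete subgroup of $\mathcal D$. In particular, the conjugacy $h=\varphi^{-1}$ is not differentiable at any point of $P$.*

*Proof.* Let $n=|P|$. The map
$$x\mapsto x-\frac{\sin(2\pi nx)}{2\pi n}$$
is an analytic homeomorphism of $S^1$ with exactly $n$ critical points, all cubic. The group $\mathcal D$ acts transitively on $n$-element subsets of $S^1$. So we may compose this map with an element of $\mathcal D$ to obtain $\varphi$ with set of critical values $P$.

Let $g\in G$. Since $g(P)=P$, the map $\varphi^{-1}g\varphi$ is a local analytic diffeomorphism outside $\varphi^{-1}(P)$. Near each point of $\varphi^{-1}(P)$, choose a coordinate in which $\varphi$ is $x\mapsto x^3$. In these coordinates $\varphi^{-1}g\varphi$ is
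$$x\mapsto g(x^3)^{1/3}=x\left(\frac{g(x^3)}{x^3}\right)^{1/3},$$
which is analytic with positive derivative at $0$. So $\varphi^{-1}G\varphi\subset\mathcal D$. Finally, $\varphi^{-1}\gamma_j\varphi\to\mathrm{id}$ in $C^2$ on compact subintervals of $\varphi^{-1}(U\setminus P)$. ∎

For a concrete example, let $G$ be generated by $x\mapsto2x$ and $x\mapsto x+1$, acting on the circle $\mathbb R\cup\{\infty\}$. It is finitely generated and non-abelian, and it contains the translations by $2^{-n}$. The homeomorphism $\varphi(x)=x^3+x$ has a single, cubic, critical point at $\infty$. The groups $G$ and $\varphi^{-1}G\varphi$ satisfy all the hypotheses of [ER, Theorem A], but $\varphi$ is not a diffeomorphism.
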